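\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\BQ{{\mathbb Q}}
\def\BZ{{\mathbb Z}}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\BP{{\mathbb P}}
\def\HH{\mathrm{H}}
\def\Ch{\mathrm{Ch}}
\def\ch{\mathrm{ch}}
\def\td{\mathrm{td}}
\def\pr{\mathrm{pr}}
\def\Pic{\mathrm{Pic}}
\def\Hom{\mathrm{Hom}}
\def\Sp{\mathrm{Sp}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sect}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title[K\"unneth components of K\"ahler surfaces]{The K\"unneth Standard Conjecture fails for K\"ahler Surfaces}
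\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact K\"ahler surfaces of every positive irregularity, and simply connected compact K\"ahler manifolds of every dimension $\ge 3$, for which the K\"unneth components of the diagonal are not all rational combinations of Chern classes of coherent sheaves. The sign conjecture also fails for K\"ahler surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All K\"ahler manifolds in this paper are compact and connected, and $\HH^i(X)$ stands for $\HH^i(X,\BQ)$. The Jacobian of a curve $C$ is denoted by $J(C)$, and the dual of a complex torus $A$ by $\hat{A}$.

A K\"ahler manifold may have very few subvarieties and very few vector bundles. The widest known geometric source of Hodge classes on it is provided by coherent sheaves \cite[Sect. 1]{Voisin}.

\begin{defn}
Let $X$ be a K\"ahler manifold. We denote by $\Ch^p(X)\subset \HH^{2p}(X)$ the $\BQ$-span of the classes $\ch_p(\cF)$, where $\cF$ runs through the coherent analytic sheaves on $X$. Its elements are called {\sl analytic classes}.
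\end{defn}

Analytic classes form a ring, which contains the classes of subvarieties and all Chern classes of coherent sheaves (Lemma \ref{stable}). If $X$ is projective, they are exactly the algebraic classes.

Let $n=\dim(X)$. The class of the diagonal $\Delta_X\subset X\times X$ splits as
$$[\Delta_X]=\sum_{i=0}^{2n}\delta_i(X),\qquad \delta_i(X)\in \HH^{2n-i}(X)\otimes\HH^{i}(X).$$
Each {\sl K\"unneth component} $\delta_i(X)$ is a Hodge class. Viewed as a correspondence, it is the projector of $\HH^*(X)$ onto $\HH^i(X)$.

\begin{defn}
We say that $X$ has the {\sl K\"unneth property} if every $\delta_i(X)$ is analytic. We say that $X$ has the {\sl sign property} if $\sum_{i\ \mathrm{odd}}\delta_i(X)$ is analytic.
\end{defn}

Grothendieck's standard conjecture of K\"unneth type \cite{Grothendieck,Kleiman} predicts that every projective manifold has the first property. The weaker {\sl sign conjecture} predicts the second one (see \cite{Andre}). Both statements make sense for K\"ahler manifolds, since no polarization appears in them.

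\begin{ex}
\label{known}
\begin{itemize}
\item[(i)] The classes $\delta_0(X)$ and $\delta_{2n}(X)$ are always analytic. Hence curves, and K\"ahler surfaces with $b_1=0$, have the K\"unneth property.
\item[(ii)] Every projective surface has the K\"unneth property \cite{Kleiman,Murre}.
\item[(iii)] Every complex torus, algebraic or not, has the K\"unneth property. Indeed, multiplication by $k\in\BZ$ acts on $\HH^i$ as $k^i$, so the $\delta_i$ are linear combinations of graphs.
\end{itemize}
\end{ex}

The closest earlier result is due to C.~Voisin \cite{Voisin}. Strengthening an example of S.~Zucker \cite{Zucker}, she found a $4$-dimensional complex torus with a Hodge class that is not analytic. Her class is a Weil class, which exists only for special tori. In view of Example \ref{known}(iii), her example leaves open the case of the K\"unneth components, which are Hodge classes for every K\"ahler manifold. We settle this case in the negative.

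\begin{thm}
\label{main}
\begin{itemize}
\item[(i)] For every $q\ge 1$ there is a K\"ahler surface $T$ with $b_1(T)=2q$ such that neither $\delta_1(T)$ nor $\delta_3(T)$ is analytic.
\item[(ii)] For every $n\ge 3$ there is a simply connected K\"ahler manifold $X$ of dimension $n$ such that $\delta_2(X)$ is not analytic.
\end{itemize}
\end{thm}

By Example \ref{known}(i), the bounds $q\ge1$ and $n\ge 3$ cannot be lowered. For elliptic bundles over a very general curve we obtain a complete answer.

\begin{thm}
\label{bundles}
Let $C$ be a curve of genus $g\ge 2$ such that the Hodge group of $J(C)$ is $\Sp_{2g}$ (e.g., $C$ is very general). Let $E$ be any elliptic curve, and let $S$ be a K\"ahler surface that is a principal $E$-bundle over $C$.
\begin{itemize}
\item[(i)] $S$ has the K\"unneth property if and only if $S$ is projective.
\item[(ii)] Suppose that $S$ is not projective and $C$ is not hyperelliptic. Then a rational combination $\sum_{i=0}^4 c_i\delta_i(S)$ is analytic if and only if $c_1=c_2=c_3$. In particular, $S$ does not have the sign property.
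\end{itemize}
\end{thm}

\begin{rems}
\begin{itemize}
\item[(i)] The surfaces of Theorem \ref{bundles} form a connected family, in which the projective members are dense (Section \ref{proofs}). So the flat Hodge class $\delta_1$ is algebraic on a dense set of members and is analytic on no other member. The theorems say nothing against the standard conjectures for projective varieties.
\item[(ii)] Analytic correspondences define a category of homological motives of K\"ahler manifolds. In it, the motive of a surface as in Theorem \ref{bundles}(ii) is not finite-dimensional in the sense of Kimura \cite{Kimura}. Indeed, a splitting into an evenly and an oddly finite-dimensional part would make $\delta_1+\delta_3$ analytic.
\end{itemize}
\end{rems}

The proofs use the Fourier--Mukai transform \cite{Mukai} along the fibres of $S\times S\to C\times C$. For a torus fibration without a section, this transform takes values in twisted sheaves on the dual fibration. That idea is due to C\u{a}ld\u{a}raru \cite{Caldararu} and Donagi--Pantev \cite{DP}; see also \cite{BHT} for spectral covers on non-K\"ahler elliptic bundles. When the twist is general, it forces the support of the transform to be isotropic for a whole linear system of holomorphic $2$-forms. We classify such supports and read off a linear relation that is satisfied by the diagonal but not by its K\"unneth components. We work with ordinary sheaves over the Picard torus, so that no results about twisted sheaves are needed.

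Section \ref{chern} collects standard facts about Chern characters. The restriction on supports is proved in Section \ref{torus} for flat torus bundles over any projective base. It is applied to $S\times S$ in Section \ref{isotropic}. Theorems \ref{main} and \ref{bundles} are deduced in Section \ref{proofs}.

\section{Chern characters}
\label{chern}

A coherent sheaf $\cF$ on a K\"ahler manifold $X$ has a Chern character $\ch(\cF)\in\HH^*(X)$. It is additive in exact sequences and compatible with derived tensor products and derived pull-backs \cite{AH}. We will use the following two theorems.

\begin{itemize}
\item[(A)] If the support of $\cF$ has codimension $\ge k$, then $\ch_p(\cF)=0$ for $p<k$, and $\ch_k(\cF)$ is an integral combination of the classes of the components of the support that have codimension $k$ \cite{AH}.
\item[(B)] If $f:X'\to X$ is a holomorphic map of K\"ahler manifolds and $\cF$ is coherent on $X'$, then
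$$\sum_i(-1)^i\ch(R^if_*\cF)\cdot\td(X)=f_*\big(\ch(\cF)\cdot\td(X')\big)$$
(Grothendieck--Riemann--Roch, \cite{OTT,Levy}).
\end{itemize}

The next lemma is known (cf. \cite[Sect. 1]{Voisin}). We recall the argument.

\begin{lem}
\label{stable}
Analytic classes are stable under products, pull-backs and Gysin maps. In particular, a composition of analytic correspondences is analytic.
\end{lem}

\begin{proof}
Let $K(X)\subset\HH^*(X)$ be the $\BQ$-span of the total Chern characters of coherent sheaves. These spaces are rings and are stable under pull-backs. If $\cV$ is a vector bundle, the Adams operations show that each $\ch_p(\cV)$ lies in $K(X)$. Hence $K(X)$ contains the homogeneous components of $\td(X)^{\pm1}$, and (B) shows that the spaces $K(X)$ are stable under Gysin maps.

It remains to check that $K(X)$ is graded. A sheaf on an irreducible subvariety becomes locally free, modulo torsion, on a suitable desingularization $X'$ of that subvariety. By (B) and induction on the dimension of the support, $K(X)$ is therefore spanned by classes $f_*(\ch(\cV)\td(X'))\td(X)^{-1}$, where $\cV$ is a vector bundle on a K\"ahler manifold $X'$. By the first paragraph, their homogeneous components lie in $K(X)$. Thus $K(X)=\oplus_p\Ch^p(X)$.
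\end{proof}

\section{Sheaves on flat torus bundles}
\label{torus}

\begin{sect}
\label{flat}
Let $W$ be a projective manifold with universal cover $\tilde W$, and let $A=\BC^m/\Lambda$ be an abelian variety. Let $\eta=(\eta_1,\dots,\eta_m)$ be an $m$-tuple of classes in $\HH^1(W,\BC)$. We view $\eta$ both as a homomorphism $\pi_1(W)\to\BC^m$ and as a tuple of harmonic $1$-forms for some K\"ahler metric. Put
$$Y=(\tilde W\times A)/\pi_1(W),\qquad \gamma\cdot(x,w)=(\gamma x,\,w+\eta(\gamma)).$$
Then $\pi:Y\to W$ is a holomorphic principal $A$-bundle. The product metric descends, so $Y$ is K\"ahler.

Choose a primitive $u:\tilde W\to\BC^m$ of $\eta$. The formula $t=w-u(x)$ defines a smooth map $Y\to A$, and $(\pi,t):Y\to W\times A$ is an orientation-preserving diffeomorphism. We use it to identify
$$\HH^*(Y)=\HH^*(W)\otimes\HH^*(A).$$
This identification does {\sl not} respect the Hodge structures. In fact,
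\begin{equation}
\label{dt}
dt_j=dw_j-\eta_j,
\end{equation}
where the $dw_j$ are holomorphic $1$-forms on $Y$.

Let $\ell_A\in\HH^1(A)\otimes\HH^1(\hat A)$ be the class of the Poincar\'e bundle. It is real and has type $(1,1)$ on $A\times\hat A$. So there is a basis $\varepsilon_1,\dots,\varepsilon_m$ of $\HH^{0,1}(\hat A)$ such that
\begin{equation}
\label{poincare}
\ell_A=\sum_j\big(dt_j\wedge\varepsilon_j+d\bar t_j\wedge\bar\varepsilon_j\big).
\end{equation}
We put
$$\beta=\sum_j\eta_j^{0,1}\wedge\varepsilon_j\in\HH^{0,2}(W\times\hat A).$$
Finally, we define the cohomological Fourier transform by integration over $A$:
$$\Phi:\HH^*(Y)=\HH^*(W\times A)\to\HH^*(W\times\hat A),\qquad \Phi(z)=\int_A z\cdot e^{\ell_A}.$$
It is $\HH^*(W)$-linear and maps $\HH^k(A)$ isomorphically onto $\HH^{2m-k}(\hat A)$ \cite{Beauville}.
\end{sect}

\begin{prop}
\label{support}
For every coherent sheaf $\cF$ on $Y$ there is a closed algebraic subset $\Sigma\subset W\times\hat A$ with the following properties.
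\begin{itemize}
\item[(i)] Let $Z$ be an irreducible component of $\Sigma$ and $\nu:Z'\to Z$ a projective desingularization. Then $\nu^*\beta$ is the $(0,2)$-component of a class in $\HH^2(Z',\BQ)$.
\item[(ii)] If $\Sigma$ has codimension $\ge k$, then the component of degree $2k$ of $\Phi(\ch(\cF))$ is an integral combination of the classes of the components of $\Sigma$ that have codimension $k$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1.} Put $P=\Pic^0(Y)$ and $P_0=\Pic^0(W)$. Pull-back and restriction to a fibre give an exact sequence of complex tori
$$0\to P_0\to P\overset{\rho}{\to}\hat A\to 0.$$
The decomposition $\HH^1(Y,\BZ)=\HH^1(W,\BZ)\oplus\HH^1(A,\BZ)$ splits it as a sequence of real tori, so we may write $P=P_0\times\hat A$ differentiably.

Let $\cP$ be the normalized Poincar\'e bundle on $Y\times P$, and $\cP_W$ the one on $W\times P_0$. The class $c_1(\cP)$ is the canonical element of $\HH^1(Y)\otimes\HH^1(P)$. Therefore
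$$c_1(\cP)=\ell_W+\ell_A,\qquad \ell_W=c_1(\cP_W)\in\HH^1(W)\otimes\HH^1(P_0).$$
Since $\rho$ is holomorphic, the classes $\varepsilon_j$ have type $(0,1)$ on $P$. By \eqref{dt} and \eqref{poincare}, the $(0,2)$-component of $\ell_A$ on $Y\times P$ is $-\beta$. But $c_1(\cP)$ has type $(1,1)$, and $(\pi\times 1)^*$ is injective. Hence
\begin{equation}
\label{type}
\ell_W^{0,2}=(1\times\rho)^*\beta\quad\text{on } W\times P.
\end{equation}

{\bf Step 2.} Consider the coherent sheaves
$$\cK^i=R^i(\pi\times1)_*(\pr_Y^*\cF\otimes\cP)$$
on $W\times P$. For $\xi\in P_0$ let $L_\xi$ be the corresponding line bundle on $W$, and let $\tau_\xi$ be translation by $\xi$ on the factor $P$. We have $\tau_\xi^*\cP\cong\cP\otimes\pr_Y^*\pi^*L_\xi$. The projection formula gives
\begin{equation}
\label{equiv}
\tau_\xi^*\cK^i\cong\cK^i\otimes\pr_W^*L_\xi .
\end{equation}
So the union of the supports of the $\cK^i$ is invariant under $P_0$. It is thus the preimage of a closed analytic, hence algebraic, subset $\Sigma\subset W\times\hat A$. The fibres of $\rho$ are smooth and connected, so its irreducible components are the preimages of those of $\Sigma$.

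The relative tangent bundle of $\pi$ is trivial. Hence (B) gives
$$\sum_i(-1)^i\ch(\cK^i)=e^{\ell_W}\cdot(1\times\rho)^*\Phi(\ch(\cF)).$$
Multiply by $e^{-\ell_W}$ and apply (A). Since $(1\times\rho)^*$ is injective, we obtain (ii).

{\bf Step 3.} Let $Z$ and $Z'$ be as in (i), and put $N=Z'\times_{\hat A}P$. This is a K\"ahler manifold and a principal $P_0$-bundle over $Z'$. The splitting of Step 1 identifies it, differentiably and $P_0$-equivariantly, with $Z'\times P_0$. Let $\mu:N\to W\times P$ be the natural map and $f=\pr_W\circ\mu$.

For some $i$ the support of $\cK^i$ contains $\mu(N)$. Then $\cG=\mu^*\cK^i$ has rank $r>0$. By \eqref{equiv}, the line bundle $\cL=(\wedge^r\cG)^{**}$ satisfies
$$\tau_\xi^*\cL\cong\cL\otimes f^*L_\xi^{\otimes r}\qquad\forall\xi\in P_0.$$
Let $a:N\times P_0\to N$ be the action. The line bundle
$$a^*\cL\otimes\pr_N^*\cL^{-1}\otimes(f\times1)^*\cP_W^{-r}$$
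is trivial on every $N\times\{\xi\}$, so it is a pull-back from $P_0$.

Let us compare first Chern classes. Write $c_1(\cL)=c'+c''+c'''$ with
$$c'\in\HH^2(Z'),\quad c''\in\HH^1(Z')\otimes\HH^1(P_0),\quad c'''\in\HH^2(P_0).$$
On $N\times P_0=Z'\times P_0\times P_0$ we have $a(z,p,\xi)=(z,p+\xi)$. The mixed terms in $(z,\xi)$ give $c''=r\mu^*\ell_W$. The mixed terms in $(p,\xi)$ give $c'''=0$. Thus
$$c_1(\cL)=c'+r\mu^*\ell_W.$$
This class has type $(1,1)$. Pull-back along the holomorphic map $N\to Z'$ is injective, so \eqref{type} yields
$$(c')^{0,2}+r\,\nu^*\beta=0\quad\text{in }\HH^{0,2}(Z').$$
Since $r\ne0$, this proves (i).
\end{proof}

\section{Isotropic subvarieties and analytic correspondences}
\label{isotropic}

\begin{sect}
\label{data}
We fix a smooth projective curve $C$, a group $G$ of automorphisms of $C$, and a rational Hodge substructure $V\subset\HH^1(C)$. They are of one of the following two kinds.
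\begin{itemize}
\item[(I)] $C$ is a non-hyperelliptic curve of genus $\ge3$, $G=\{1\}$, and $V=\HH^1(C)$.
\item[(II)] $C$ is a double cover of a curve $B$, branched at $2d\ge6$ points. The group $G=\{1,\sigma\}$ is its Galois group, and $V$ is the $(-1)$-eigenspace of $\sigma$.
\end{itemize}
In case (II) we have $V^{1,0}\cong\HH^0(B,K_B\otimes L)$ for a line bundle $L$ of degree $d\ge3$, and $K_B\otimes L$ is very ample. So in both cases the ratios of forms in $V^{1,0}$ generate the function field of $C/G$. Each $\gamma\in G$ acts on $V$ by a sign $s_\gamma$, with $s_1=1$ and $s_\sigma=-1$.

We also fix an elliptic curve $E=\BC/\Lambda$ such that
$$\Hom(J(C),E)=0.$$
This excludes only finitely many isogeny classes. For $\eta\in V_\BC$ let $S=S_\eta\to C$ be the principal $E$-bundle constructed in \ref{flat}. It is identified differentiably with $C\times E$.

In case (II), lift $\sigma$ to an involution $\tilde\sigma$ of $\tilde C$ with a fixed point, and let the primitive $u$ vanish at that point. Since $\sigma^*\eta=-\eta$, we have $u\circ\tilde\sigma=-u$. Hence $(x,w)\mapsto(\tilde\sigma x,-w)$ descends to a holomorphic involution $\sigma_S$ of $S$, which is $(\sigma,-1)$ on $C\times E$. So in both cases each $\gamma\in G$ lifts to an automorphism $\gamma_S$ of $S$ that equals $(\gamma,s_\gamma)$ on $C\times E$.

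Let $\varepsilon\in\HH^{0,1}(\hat E)$ be as in \eqref{poincare}, and consider the Hodge structure of weight $2$
$$H=V\otimes\HH^1(\hat E).$$
\end{sect}

\begin{defn}
\label{general}
We call $\eta\in V_\BC$ {\sl general} if
$$\eta^{0,1}\otimes\varepsilon\notin h^{0,2}+K^{0,2}$$
for every $h\in H$ and every rational Hodge substructure $K\subset H$ with $K^{0,2}\ne H^{0,2}$.
\end{defn}

There are only countably many pairs $(h,K)$. So the classes that are not general form a countable union of proper affine subspaces of $V_\BC$.

We apply Section \ref{torus} to $Y=S\times S$, $W=C\times C$ and $A=E\times E$. Points of $W\times\hat A=(C\times\hat E)^2$ are written as $(c_1,\zeta_1;c_2,\zeta_2)$. A subscript $1$ or $2$ on a form or a class means pull-back from the corresponding factor. In this notation
$$\beta=\eta_1^{0,1}\wedge\varepsilon_1+\eta_2^{0,1}\wedge\varepsilon_2.$$

\begin{lem}
\label{iso}
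Suppose that $\eta$ is general. Let $Z\subset(C\times\hat E)^2$ be an irreducible subvariety that satisfies the conclusion of Proposition \ref{support}(i). Then on the smooth locus of $Z$ we have
\begin{equation}
\label{forms}
\varphi_1\wedge d\zeta_1+\varphi_2\wedge d\zeta_2=0\qquad\forall\varphi\in V^{1,0}.
\end{equation}
\end{lem}

\begin{proof}
Consider the morphism of Hodge structures
$$\psi:H\to\HH^2(Z'),\qquad v\otimes y\mapsto\nu^*(v_1y_1+v_2y_2),$$
and let $K$ be its kernel. By assumption, $\psi(\eta^{0,1}\otimes\varepsilon)=\nu^*\beta=c^{0,2}$ for some $c\in\HH^2(Z')$. Since $Z'$ is projective, $\psi(H)$ is a direct summand of the Hodge structure $\HH^2(Z')$. Projecting onto this summand, we may assume that $c=\psi(h)$ with $h\in H$. Then
$$\eta^{0,1}\otimes\varepsilon\in h^{0,2}+K^{0,2}.$$
As $\eta$ is general, $K^{0,2}=H^{0,2}$. By conjugation, $\psi$ kills $H^{2,0}=V^{1,0}\otimes d\zeta$. It remains to recall that an exact holomorphic $2$-form on a projective manifold is zero.
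\end{proof}

For $\gamma\in G$ and an irreducible curve $\Gamma\subset C\times\hat E$ put
$$Z_{\gamma,\Gamma}=\{(c_1,\zeta_1;c_2,\zeta_2)\mid c_2=\gamma(c_1),\ (c_1,\zeta_1+s_\gamma\zeta_2)\in\Gamma\}.$$
This is an irreducible surface, isomorphic to $\Gamma\times\hat E$.

\begin{lem}
\label{classify}
Let $Z\subset(C\times\hat E)^2$ be an irreducible subvariety of dimension $\ge2$ that satisfies \eqref{forms}. Then $Z$ is a surface. It is either a product $\Gamma_1\times\Gamma_2$ of two curves in $C\times\hat E$, or one of the surfaces $Z_{\gamma,\Gamma}$.
\end{lem}

\begin{proof}
Fix a nonzero $\varphi\in V^{1,0}$. The form $\varphi_i\wedge d\zeta_i$ vanishes on $Z$ if and only if the $i$th projection $Z\to C\times\hat E$ is not dominant. By \eqref{forms}, either both projections are dominant or neither is. If neither is, then $Z$ lies in a product of two irreducible curves, and so equals it.

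Suppose that both are dominant. Let $\varphi'=f\varphi$ be another form in $V^{1,0}$. Comparing \eqref{forms} for $\varphi$ and for $\varphi'$, we get
$$\big(f(c_1)-f(c_2)\big)\,\varphi_1\wedge d\zeta_1=0.$$
Hence $f(c_1)=f(c_2)$ on $Z$. These functions $f$ generate the function field of $C/G$, and $Z$ is irreducible. So there is $\gamma\in G$ such that $c_2=\gamma(c_1)$ on $Z$.

Now $\varphi_2=s_\gamma\varphi_1$ on $Z$, and \eqref{forms} becomes
$$\varphi_1\wedge d(\zeta_1+s_\gamma\zeta_2)=0.$$
Therefore the map $(c_1,\zeta_1+s_\gamma\zeta_2):Z\to C\times\hat E$ is not dominant. It is not constant either, so its image is an irreducible curve $\Gamma$. Then $Z\subset Z_{\gamma,\Gamma}$, and equality holds because $\dim(Z)\ge 2$.
\end{proof}

\begin{sect}
\label{M}
In $\HH^*(S\times S)=\HH^*(C\times C)\otimes\HH^*(E\times E)$ consider the K\"unneth summand
$$M=\big(\HH^1(C)\otimes\HH^1(C)\big)\otimes\HH^2(E\times E)\subset\HH^4(S\times S).$$
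Let $\pr_M$ be the projection onto it. We define $\hat M\subset\HH^4(W\times\hat A)$ and $\pr_{\hat M}$ in the same way, with $\hat E$ in place of $E$. Then $\Phi$ maps $M$ isomorphically onto $\hat M$, and $\pr_{\hat M}\circ\Phi=\Phi\circ\pr_M$.

Let $\theta_\gamma\ne0$ be the component in $\HH^1(C)\otimes\HH^1(C)$ of the graph of $\gamma\in G$. Let $e\in\HH^2(E)$ be the class of a point, and put $\kappa=\delta_1(E)$. The graph of $s=\pm1$ in $E\times E$ has class $e_1+s\kappa+e_2$. Hence the graph of $\gamma_S$ has $M$-component
\begin{equation}
\label{graph}
\theta_\gamma\otimes(e_1+s_\gamma\kappa+e_2).
\end{equation}
Taking $\gamma=1$ and sorting the terms by bidegree on $S\times S$, we obtain
\begin{equation}
\label{deltas}
\pr_M\delta_1(S)=\theta_1\otimes e_1,\quad \pr_M\delta_2(S)=\theta_1\otimes\kappa,\quad \pr_M\delta_3(S)=\theta_1\otimes e_2.
\end{equation}
The classes $\delta_0(S)$ and $\delta_4(S)$ have zero $M$-component.
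\end{sect}

\begin{thm}
\label{key}
If $\eta$ is general, then $\pr_M\big(\Ch^2(S\times S)\big)$ is spanned by the classes \eqref{graph} with $\gamma\in G$.
\end{thm}

\begin{proof}
The classes \eqref{graph} lie in this space and are linearly independent. So it suffices to show that the space has dimension $\le|G|$.

Let $\cF$ be a coherent sheaf on $S\times S$, and let $\Sigma$ be as in Proposition \ref{support}. By Lemmas \ref{iso} and \ref{classify}, $\Sigma$ has codimension $\ge2$ in the fourfold $W\times\hat A$. By Proposition \ref{support}(ii), the component of degree $4$ of $\Phi(\ch(\cF))$ is a combination of classes $[\Gamma_1\times\Gamma_2]$ and $[Z_{\gamma,\Gamma}]$. Let us compute their $\hat M$-components.

Since $\Hom(J(C),\hat E)=0$, every curve $\Gamma\subset C\times\hat E$ has class
$$[\Gamma]=a\,[\mathrm{pt}\times\hat E]+b\,[C\times0]$$
for some integers $a,b$. In particular, $\pr_{\hat M}[\Gamma_1\times\Gamma_2]=0$.

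The surface $Z_{\gamma,\Gamma}$ lies in the threefold $\{c_2=\gamma(c_1)\}$. There it is the preimage of $\Gamma$ under the submersion $(c_1,\zeta_1+s_\gamma\zeta_2)$. Therefore
$$[Z_{\gamma,\Gamma}]=a\,[\mathrm{pt}\times\hat A]+b\,[\text{graph of }\gamma]\otimes[D_\gamma],$$
where $D_\gamma=\{\zeta_1+s_\gamma\zeta_2=0\}\subset\hat A$. Its $\hat M$-component is $b\,\theta_\gamma\otimes[D_\gamma]$.

Thus $\Phi(\pr_M\ch_2(\cF))$ lies in the span of the $|G|$ classes $\theta_\gamma\otimes[D_\gamma]$, which do not depend on $\cF$. Since $\Phi$ is injective on $M$, the theorem follows.
\end{proof}

\begin{cor}
\label{obstruction}
Suppose that $\eta$ is general. An analytic class in $\HH^3(S)\otimes\HH^1(S)$ has zero $M$-component. In particular, $\delta_1(S)$ is not analytic.
\end{cor}

\begin{proof}
By Theorem \ref{key}, in the $M$-component of an analytic class the coefficients of $e_1$ and $e_2$ are equal elements of $\HH^1(C)\otimes\HH^1(C)$. For a class in $\HH^3(S)\otimes\HH^1(S)$, only the term with $e_1$ can occur. So that term vanishes too. The last assertion follows from \eqref{deltas}.
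\end{proof}

\section{Elliptic bundles and their quotients}
\label{proofs}

\begin{proof}[Proof of Theorem \ref{bundles}]
The Jacobian $J(C)$ is simple of dimension $g\ge2$, so $\Hom(J(C),E)=0$. We are in the situation of \ref{data} with $V=\HH^1(C)$. This is case (I) if $C$ is not hyperelliptic, and case (II) with $B=\BP^1$ otherwise.

A principal $E$-bundle with nonzero Chern class in $\HH^2(C,\Lambda)$ has odd first Betti number \cite[Ch. V, Sect. 5]{BHPV}. So the K\"ahler surface $S$ comes from a class in $\HH^1(C,\mathcal O_C)$. Hence $S\cong S_\eta$ for some $\eta\in\HH^1(C,\BC)$, and its isomorphism class depends only on $\eta^{0,1}$.

If $\eta\in\HH^1(C,\Lambda\otimes\BQ)$, then the monodromy in $E$ is finite. In this case $S_\eta$ has a finite \'etale cover of the form $C'\times E$, and so is projective. Note that these classes $\eta$ are dense in $\HH^1(C,\BC)$.

We claim that the Hodge structure $H=\HH^1(C)\otimes\HH^1(\hat E)$ is irreducible. Since $g\ge2$, the simple group $\Sp_{2g}$ has no nontrivial quotient in common with the Hodge group of $\hat E$, even up to isogeny. By Goursat's lemma, the Hodge group of $J(C)\times\hat E$ is the product of the two groups. The $\Sp_{2g}$-module $\HH^1(C)$ is absolutely irreducible. So every Hodge substructure of $H$ has the form $\HH^1(C)\otimes U$, where $U$ is a Hodge substructure of $\HH^1(\hat E)$. This proves the claim.

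Suppose that $\eta$ is not general. By the claim, $\eta^{0,1}\otimes\varepsilon=h^{0,2}$ for some $h\in H$. By \eqref{poincare},
$$\HH^1(\hat E)=\{\lambda\varepsilon+\bar\lambda\bar\varepsilon\mid\lambda\in\Lambda\otimes\BQ\}.$$
So $\eta^{0,1}=(\eta')^{0,1}$ for some $\eta'\in\HH^1(C,\Lambda\otimes\BQ)$, and $S\cong S_{\eta'}$ is projective.

Consequently, if $S$ is not projective then $\eta$ is general, and $\delta_1(S)$ is not analytic by Corollary \ref{obstruction}. Together with Example \ref{known}(ii), this proves (i).

In (ii) we have $G=\{1\}$. If $\sum c_i\delta_i(S)$ is analytic, then Theorem \ref{key} and \eqref{deltas} show that $c_1e_1+c_2\kappa+c_3e_2$ is a multiple of $e_1+\kappa+e_2$. Hence $c_1=c_2=c_3$. The converse holds because $[\Delta_S]$, $\delta_0(S)$ and $\delta_4(S)$ are analytic.
\end{proof}

Let $Y$ be a K\"ahler manifold of dimension $\ge2$, and $j$ a holomorphic involution of $Y$ with finitely many fixed points. The differential of $j$ at each of them is $-1$. Let $b:\tilde Y\to Y$ be the blow-up of these points and $p:\tilde Y\to X=\tilde Y/j$ the quotient map. Then $X$ is smooth, and it is K\"ahler \cite{Varouchas}. We call it the {\sl resolved quotient} of $(Y,j)$.

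\begin{lem}
\label{quotient}
Suppose that $\delta_k(X)$ is analytic. Then so is the correspondence on $Y$ that acts as $1+j^*$ on $\HH^k(Y)$ and as zero in all other degrees.
\end{lem}

\begin{proof}
We have $p^*p_*=1+j^*$ and $b_*b^*=1$. So the correspondence in question is $b_*\circ p^*\circ\delta_k(X)\circ p_*\circ b^*$. It is analytic by Lemma \ref{stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take the data of \ref{data} of kind (II), with $B$ of genus $q$, and let $\eta$ be general. The involution $\sigma_S$ has finitely many fixed points. Let $T$ be the resolved quotient of $(S,\sigma_S)$. Since $\sigma_S$ acts as $-1$ on $\HH^1(E)$, we have
$$\HH^1(T)=\HH^1(S)^{\sigma_S}=\HH^1(B).$$
So $b_1(T)=2q$.

Suppose that $\delta_1(T)$ is analytic. By Lemma \ref{quotient}, the component in $\HH^3(S)\otimes\HH^1(S)$ of the class $[\Delta_S]+[\text{graph of }\sigma_S]$ is analytic. By \eqref{graph}, its $M$-component is $(\theta_1+\theta_\sigma)\otimes e_1$. This is nonzero, because $1+\sigma^*$ is nonzero on $\HH^1(C)$ when $q\ge1$. We get a contradiction with Corollary \ref{obstruction}. The class $\delta_3(T)$ is the transpose of $\delta_1(T)$, so it is not analytic either.

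(ii) Take the data of kind (II) with $B=\BP^1$, and let $\eta$ be general. Let $X$ be the resolved quotient of $Y=S\times E$ by $j=(\sigma_S,-1)$. Differentiably, $Y=C\times E\times E$ and $j=(\sigma,-1,-1)$.

Let us check that the threefold $X$ is simply connected. It is obtained from $Y/j$ by replacing contractible neighbourhoods of the singular points with disc bundles over $\BP^2$. So $\pi_1(X)=\pi_1(Y/j)$. Let $\Pi$ be the group of all lifts of $1$ and $j$ to the universal cover $\tilde C\times\BC^2$. By \cite{Armstrong}, $\pi_1(Y/j)$ is the quotient of $\Pi$ by the subgroup generated by the elements that have a fixed point. Since $C/\sigma=\BP^1$, the group of lifts of $1$ and $\sigma$ to $\tilde C$ is generated by involutions $r$ with a fixed point. Hence $\Pi$ is generated by the maps
$$(x,t)\mapsto(rx,\,-t+\lambda),\qquad\lambda\in\Lambda^2.$$
Each of them has a fixed point. So $\pi_1(X)=1$.

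Suppose that $\delta_2(X)$ is analytic. The involution $j$ acts on $\HH^k(Y)$ as $(-1)^k$. By Lemma \ref{quotient}, the class
$$\delta_2(Y)=\delta_2(S)\otimes\delta_0(E)+\delta_1(S)\otimes\delta_1(E)+\delta_0(S)\otimes\delta_2(E)$$
is analytic. Multiply it by the algebraic class $\kappa=\delta_1(E)$ and integrate over $E\times E$. Since $\kappa\cdot\delta_0(E)=\kappa\cdot\delta_2(E)=0$ and $\kappa^2=-2$, the result is $-2\delta_1(S)$. By Lemma \ref{stable} it is analytic, contrary to Corollary \ref{obstruction}. This settles the case $n=3$.

For $n>3$ take $X'=X\times\BP^{n-3}$, which is simply connected. Let $\iota:X\to X'$ be a constant section of the projection $\pr_X$. Then
$$\delta_2(X)=\iota^*\circ\delta_2(X')\circ\pr_X^*.$$
By Lemma \ref{stable}, $\delta_2(X')$ is not analytic.
\end{proof}

\end{document}
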